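\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Switching codes with symmetric distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heged\"us, Suda and Xiang showed that a binary code $C$ of length $2n$ and constant weight $n$, whose $s$ Johnson distances are symmetric about $n/2$, satisfies
\[
|C|\le\binom{2n-1}{s}.
\]
We give a short proof that quotes no other result. Complementing some codewords frees one coordinate, and the bound is then the number of squarefree monomials of degree $s$ in the other $2n-1$ coordinates. As a by-product, we confirm their conjecture that for $s\ge1$ equality forces $s=1$ or $s=n-1$.
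\end{abstract}

\section{Introduction}

How large can a code be if only $s$ distances occur between its codewords? The number $s$ is the \emph{degree} of the code, and two classical answers are the following.
\begin{enumerate}
\item[(i)] A binary code of length $v$ and degree $s$ has at most $\sum_{i=0}^s\binom vi$ codewords (Delsarte \cite{Delsarte}).
\item[(ii)] If its weight is constant, it has at most $\binom vs$ codewords (Ray-Chaudhuri and Wilson \cite{RW}).
\end{enumerate}
Heged\"us \cite{Hegedus} sharpened (i) for codes whose set of distances is symmetric. Heged\"us, Suda and Xiang \cite{HSX} then sharpened (ii) in the same way for codes of weight half the length. The point of this paper is that the symmetry is worth exactly one coordinate.

\subsection{The upper bound}

We view a code of length $2n$ and constant weight $n$ as a family $C$ of $n$-subsets of $\{1,\dots,2n\}$. Its set of Johnson distances is
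\[
S(C):=\{n-|x\cap y| : x,y\in C,\ x\ne y\}.
\]
The code has \emph{symmetric distances} if $S(C)$ is invariant under $a\mapsto n-a$. The main theorem of \cite{HSX} reads as follows.

\begin{theorem}[{\cite[Theorem 1.2]{HSX}}]\label{thm:main}
Let $n\ge1$. Every binary code $C$ of length $2n$ and constant weight $n$ with symmetric distances and degree $s=|S(C)|$ satisfies
\[
|C|\le\binom{2n-1}{s}.
\]
\end{theorem}

We know of two earlier proofs, both in \cite{HSX}. The first works with even or odd polynomials on $\{-1,1\}^{2n}$. It adjoins an auxiliary family of polynomials, proves their independence on a Hamming ball, and subtracts two dimensions. The second develops Delsarte's theory for $Q$-bipartite $Q$-polynomial association schemes, a generality we do not pursue, and inserts the multiplicities of the Johnson scheme. In both, $\binom{2n-1}{s}$ emerges as the value of an alternating sum of binomial coefficients.

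Our proof uses no parity argument, auxiliary family, association scheme or binomial sum. We complement the codewords that contain the last coordinate and count monomials in the remaining coordinates. This shows that Theorem~\ref{thm:main} is a case of (ii) with $v=2n-1$. We do not quote (ii), since the count takes only a few lines.

The ingredients are classical. Complementing codewords is the switching of van Lint and Seidel \cite{vLS}. It is familiar from the normalization of Hadamard matrices and, in reverse, from Alltop's extension of designs \cite{Alltop}. The count is the argument of Ray-Chaudhuri and Wilson \cite{RW} (see also \cite{FW}), in the polynomial language of Alon, Babai and Suzuki \cite{ABS}. Our contribution is the observation that switching reduces Theorem~\ref{thm:main} to this count.

\subsection{Tight codes}

A code attaining the bound in Theorem~\ref{thm:main} is \emph{tight}. The same proof also shortens the study of tight codes. For positive integers $r$ and $s$, put
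\begin{equation}\label{eq:Phi}
\Phi_s(z):=\sum_{i=0}^s(-1)^{s-i}p_{s,i}\,z^{\underline{s-i}},
\qquad
p_{s,i}:=\binom si\frac{r^{\overline i}\,(r+1)^{\overline i}}{(2r)^{\overline i}}.
\end{equation}
This is the polynomial $\Phi_s$ of \cite{HSX}, as one sees from
\[
(2r)^{\overline i}=2^i\,r^{\overline{\lceil i/2\rceil}}\,(r+1/2)^{\overline{\lfloor i/2\rfloor}}
\quad\text{and}\quad
r^{\overline i}=r^{\overline{\lceil i/2\rceil}}\,(r+i-1)^{\underline{\lfloor i/2\rfloor}}.
\]

\begin{theorem}[{cf.\ \cite[Theorem 1.4]{HSX}}]\label{thm:zeros}
Let $C$ be a tight code of length $2n$ and degree $s\ge1$, and let $r:=n-s$. Then $r\geq1$, and the zeros of $\Phi_s$ are the $s$ elements of $S(C)$.
\end{theorem}

Using estimates on prime gaps and computer searches, \cite[Theorem 1.6]{HSX} shows that $\Phi_s$ can have only integer zeros just when $s=1$, or $r=1$, or $s\ge5000r(14.5+\ln r)^2$. We remove the last possibility. No computer is needed, and the one result we quote is a theorem of Schur.

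\begin{theorem}\label{thm:integer}
Let $r,s\ge2$. Then some zero of $\Phi_s$ is not an integer.
\end{theorem}

Together, the last two theorems settle \cite[Conjecture 1.5]{HSX}.

\begin{corollary}\label{cor:tight}
A tight code of length $2n$ and degree $s\ge1$ has $s=1$ or $s=n-1$.
\end{corollary}

After switching, these statements belong to the theory of tight $2s$-designs. Up to a scalar, $\Phi_s$ is the Wilson polynomial \cite{Delsarte,RW} for $2n-1$ points and block size $n$. Bannai \cite{Bannai} and Peterson \cite{Peterson} excluded nontrivial tight $2s$-designs with $s\ge2$ on $2k+1$ points with block size $k$; see \cite[Section 2.2]{DS}, and \cite{Xiang} for the full classification. So Corollary~\ref{cor:tight} can also be deduced from switching and their work. As we recall it, the use of Schur's theorem for these parameters comes from that work too, and we claim no novelty for it.

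\subsection{Structure of the paper}

Section~\ref{sec:switch} is the entire proof of Theorem~\ref{thm:main}. The later sections concern only the case of equality: Section~\ref{sec:johnson} proves Theorem~\ref{thm:zeros}, and Section~\ref{sec:zeros} proves Theorem~\ref{thm:integer}.

\subsection{Notation}

We write $[v]:=\{1,\dots,v\}$, and $\binom{[v]}{k}$ for the family of its $k$-subsets. For a set $y$, let $y_i:=1$ if $i\in y$ and $y_i:=0$ otherwise, and let $y_A:=\prod_{i\in A}y_i$. Thus $y_A$ is $1$ if $A\subseteq y$ and $0$ otherwise. Falling and rising factorials are $z^{\underline j}:=z(z-1)\cdots(z-j+1)$ and $z^{\overline j}:=z(z+1)\cdots(z+j-1)$. Empty products equal $1$.

\section{A switching method}\label{sec:switch}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S:=S(C)$. Since $0\notin S$, symmetry gives $n\notin S$. Hence $s<n$, and no two codewords are complementary. Also by symmetry, $|x\cap y|\in S$ for distinct $x,y\in C$.

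Replace every codeword containing the element $2n$ by its complement in $[2n]$. We obtain a subset $D$ of $X:=\binom{[2n-1]}{n}$ with $|D|=|C|$. Complementing one of two $n$-subsets of $[2n]$ turns their intersection size $a$ into $n-a$, so we still have $|x\cap y|\in S$ for distinct $x,y\in D$.

Let $V$ be the space of real functions of $y\in X$ spanned by the $\binom{2n-1}{s}$ monomials $y_A$ with $A\in\binom{[2n-1]}{s}$. An $n$-set containing $A$ has $n-|A|$ further elements, so
\[
y_A=\frac1{n-|A|}\sum_{i\in[2n-1]\setminus A}y_{A\cup\{i\}}\qquad\text{for }|A|<s.
\]
By downward induction, $y_A\in V$ whenever $|A|\le s$. As $y_i^2=y_i$, the space $V$ contains every polynomial of degree at most $s$ in $y_1,\dots,y_{2n-1}$.

Since $|x\cap y|=\sum_{i\in x}y_i$, it contains in particular the functions
\[
f_x(y):=\prod_{a\in S}\frac{|x\cap y|-a}{n-a},\qquad x\in D.
\]
Each $f_x$ equals $1$ at $x$ and $0$ at the other members of $D$. These functions are therefore linearly independent, and $|C|=|D|\le\dim V\le\binom{2n-1}{s}$.
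\end{proof}

\begin{remark}
Switching explains the bound of \cite{Hegedus} as well. Take a binary code of length $n$ whose $s$ Hamming distances are symmetric about $n/2$. Complement the words ending in $1$ and delete the last coordinate. The new code has the same size and degree at most $s$. By (i) and Pascal's rule, this size is at most
\[
\sum_{i=0}^s\binom{n-1}{i}=\sum_{\substack{0\le i\le s\\ i\equiv s\ (\mathrm{mod}\ 2)}}\binom ni.
\]
\end{remark}

\section{Johnson scheme $J(2n-1,n)$}\label{sec:johnson}

Fix positive integers $r,s$ and let $n:=r+s$. For real polynomials $f,g$ in one variable, define
\[
\langle f,g\rangle:=\sum_{t=1}^{n-1}\binom{n-1}{t}\binom{n-1}{n-t}f(t)g(t).
\]
The $n-1$ weights are positive and $s\le n-1$, so this form is positive definite on the polynomials of degree less than $s$. Hence a polynomial of degree $s$ orthogonal to all of them is unique up to a scalar. We prove Theorem~\ref{thm:zeros} by exhibiting two such polynomials.

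\begin{lemma}\label{lem:tight}
Let $C$ be a tight code of length $2n$ and degree $s$, and let $F(z):=\prod_{a\in S(C)}\frac{z-a}{n-a}$. Then $\langle F,g\rangle=0$ whenever $\deg g<s$.
\end{lemma}

\begin{proof}
We keep the notation of Section~\ref{sec:switch}. By tightness the $f_x$ form a basis of $V$, so every $h\in V$ equals $\sum_{x\in D}h(x)f_x$. Fix $u\in X$, take $h(y):=(n-|y\cap u|)\,g(|y\cap u|)\in V$, and evaluate at $u$:
\[
0=\sum_{x\in D}(n-|x\cap u|)\,g(|x\cap u|)\,F(|x\cap u|).
\]
Now sum over $u\in X$. For each $x$ there are $\binom nt\binom{n-1}{n-t}$ sets $u$ with $|x\cap u|=t$, and $(n-t)\binom nt=n\binom{n-1}{t}$. We get $0=n|D|\langle F,g\rangle$.
\end{proof}

The next statement is the orthogonality of a Hahn polynomial, which we check directly.

\begin{proposition}\label{prop:orth}
We have $\langle\Phi_s,g\rangle=0$ whenever $\deg g<s$.
\end{proposition}

\begin{proof}
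It is enough to take $g(z)=(n-1-z)^{\underline l}$ with $0\le l<s$. For $0\le j\le s$, Vandermonde's identity gives
\[
\langle z^{\underline j},g\rangle
=(n-1)^{\underline{j+l}}\sum_t\binom{n-1-j-l}{t-j}\binom{n-1}{n-t}
=(n-1)^{\underline{j+l}}\binom{2n-2-j-l}{n-j}.
\]
(If $j+l>n-1$, the first and last expressions are both $0$.) By \eqref{eq:Phi},
\[
p_{s,s-j}=\binom sj\frac{(2r-1)!}{(r-1)!\,r!}\cdot\frac{(n-1-j)!\,(n-j)!}{(2n-s-1-j)!}.
\]
Multiplying the two formulas and summing over $j$, we find
\[
\langle\Phi_s,g\rangle=\frac{(2r-1)!\,(n-1)!}{(r-1)!\,r!\,(n-2-l)!}
\sum_{j=0}^s(-1)^j\binom sj\,(n-1-j)^{\underline l}\,(2n-2-j-l)^{\underline{s-1-l}}.
\]
Up to sign, the sum is the $s$-th difference of a polynomial of degree $s-1$ in $j$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
We saw in Section~\ref{sec:switch} that $s<n$. By Lemma~\ref{lem:tight}, Proposition~\ref{prop:orth} and uniqueness, $\Phi_s$ is a nonzero multiple of $F$.
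\end{proof}

\section{Integer zeros of $\Phi_s$}\label{sec:zeros}

Orthogonality rules out integer zeros when $r$ is small, and divisibility rules them out when $r$ is large.

\subsection{A lower bound for $r$}

\begin{lemma}\label{lem:large}
If $r\ge2$ and all zeros of $\Phi_s$ are integers, then $r\ge s+2$.
\end{lemma}

\begin{proof}
First, $\Phi_s$ changes sign at $s$ points of the interval $(1,n-1)$. Indeed, let $g$ be the product of $z-a$ over the points $a$ of this interval where it changes sign. Then $\Phi_sg$ does not change sign on $[1,n-1]$ and has at most $s<n-1$ distinct zeros. So $\langle\Phi_s,g\rangle\ne0$, and $\deg g\ge s$ by Proposition~\ref{prop:orth}.

The zeros being integers, $\Phi_s$ is therefore nonzero at exactly $n-1-s=r-1$ elements of $[n-1]$. Let $q$ be the monic polynomial of degree $r-2$ vanishing at all but one of these elements. The sum $\langle\Phi_s,q\rangle$ has exactly one nonzero term, so $r-2\ge s$ by Proposition~\ref{prop:orth}.
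\end{proof}

\subsection{Proof of Theorem~\ref{thm:integer}}

We use the following analogue of Sylvester's theorem for odd numbers.

\begin{theorem}[Schur \cite{Schur}]\label{thm:schur}
Let $r>m\ge2$ be integers with $(m,r)\ne(2,12)$. Then at least one of $2r+1,2r+3,\dots,2r+2m-1$ has a prime factor greater than $2m+1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
Suppose that all zeros of $\Phi_s$ are integers. Then $r\ge s+2$ by Lemma~\ref{lem:large}. The leading coefficient of $\Phi_s$ is $\pm1$, so $\Phi_s\in\mathbb Z[z]$. Since the $z^{\underline j}$ form a $\mathbb Z$-basis of $\mathbb Z[z]$, every $p_{s,i}$ is an integer.

Let $m:=\lfloor s/2\rfloor$ and $1\le j\le m$. The number $N:=2r+2j-1$ is a factor of $(2r)^{\overline{2j}}$, so the integrality of $p_{s,2j}$ gives
\[
N\ \Big|\ \binom{s}{2j}\,r^{\overline{2j}}\,(r+1)^{\overline{2j}}.
\]
The two rising factorials are products of numbers $r+b$ with $0\le b\le2j$. Modulo $N$ we have $2(r+b)\equiv2b-2j+1$, an odd integer of absolute value at most $2j+1$. Hence every prime factor of $N$ is at most $\max(s,2j+1)\le2m+1$. For $j=1$ the same congruences give $16r(r+1)^2(r+2)\equiv-3\pmod{2r+1}$, and so
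\begin{equation}\label{eq:div}
2r+1\ \Big|\ 3\binom s2.
\end{equation}

\noindent\textbf{Case 1.} $s\in\{2,3\}$. Here $2r+1\ge2s+5>3\binom s2$, which contradicts \eqref{eq:div}.

\smallskip
\noindent\textbf{Case 2.} $s\ge4$. Here $r>m\ge2$, so Theorem~\ref{thm:schur} forces $r=12$ and $s\in\{4,5\}$. Then \eqref{eq:div} says that $25$ divides $18$ or $30$, which is false.
\end{proof}

\end{document}
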